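\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Qb{{\overline{\mathbb{Q}}}}
\def\OO{\mathcal{O}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Individual values of harmonic Maass forms]{Schneider-Siegel theorem for individual values of a harmonic weak Maass form}
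\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a harmonic weak Maass form of weight $0$ on $\Gamma_0(N)$ with algebraic polar parts and algebraic constant term at $i\infty$, and let $\tau$ be an algebraic point of the upper half plane. For prime $N$, Choi and Lim gave conditions under which infinitely many of the values $f(T_m.\tau)$ are transcendental. We study these values one at a time, for every level $N$.

Suppose that $\xi_0(f)$ is a non-zero multiple of a newform $g$ with eigenvalues $\lambda_m$. If $\tau$ is a CM point, we prove that $f(T_m.\tau)$ is algebraic exactly when $\lambda_m=0$ or $\tau$ maps to a torsion point of the abelian variety of $g$. If $\tau$ is not a CM point, we prove that $f(T_m.\tau)$ is transcendental for all $m$ prime to $N$, with at most one exception. We also treat forms which are not eigenforms. Finally, using the recently announced period theorem for $1$-motives, we determine all algebraic relations among CM values of such forms $f$ with $\xi_0(f)$ an arbitrary cusp form.
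\end{abstract}

\maketitle

\section{Introduction}
Let $j(z)$ be the modular invariant on the upper half plane $\HH$. A point $\tau\in\HH$ is called a CM point if it is quadratic over $\QQ$. The theory of complex multiplication and a transcendence theorem (see \cite{Schn}) together decide the nature of $j(\tau)$ at every algebraic point.

\begin{thmA}[Kronecker, Schneider, Siegel, Weber]
For algebraic $\tau\in\HH$, the number $j(\tau)$ is algebraic when $\tau$ is a CM point and transcendental otherwise.
\end{thmA}

Choi and Lim \cite{CL} found an analogue for harmonic weak Maass forms. To describe it, we fix some notation. Let $\Qb\subset\CC$ be the field of algebraic numbers. Let $N\geq1$, let $X=X_0(N)$, and let $J$ be the Jacobian of $X$. We write $Q_\tau$ for the image of $\tau\in\HH\cup\QQ\cup\{i\infty\}$ in $X$, and put
\[
P_\tau:=[Q_\tau-Q_{i\infty}]\in J(\CC).
\]
Throughout, $m$ is a positive integer prime to $N$, and $T_m.D$ is the image of a divisor $D$ under the $m$-th Hecke correspondence. Functions are extended to divisors by linearity. Let $H_0^*(\Gamma_0(N))$ be the space of harmonic weak Maass forms $f$ of weight $0$ for which $\xi_0(f):=2i\,\overline{\partial f/\partial\bar z}$ lies in the space $S_2(\Gamma_0(N))$ of cusp forms.

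\begin{dfn}
A form $f\in H_0^*(\Gamma_0(N))$ is \emph{arithmetic} if the coefficients of negative index of its holomorphic part are algebraic at every cusp, and its constant term at $i\infty$ is algebraic.
\end{dfn}

In \cite{CL}, the level $N$ is prime, $f$ is arithmetic with a pole only at $i\infty$, and $\xi_0(f)$ is a Hecke eigenform which is not orthogonal to any Hecke eigenform. The main result \cite[Theorem 1.3]{CL} says that, for algebraic $\tau$, the numbers $f(T_m.Q_\tau)$ are all algebraic if and only if $\tau$ is a CM point and $P_\tau$ is torsion. Otherwise infinitely many of them are transcendental, but the theorem does not say which.

In this paper, we study individual values. We regard $h\in S_2(\Gamma_0(N))$ as the invariant differential on $J$ which pulls back to $h(z)dz$. Let $A_h$ be the quotient of $J$ by the largest abelian subvariety on which $h$ vanishes. Thus $A_0=0$, and for a newform $g$, $A_g$ is Shimura's abelian variety (Lemma \ref{shimura}). The natural extension of Theorem A to a non-constant arithmetic form $f$ and an algebraic point $\tau\in\HH$ is the statement
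\begin{equation}\tag{S}\label{S}
f(\tau)\in\Qb\iff \tau\text{ is a CM point and the image of $P_\tau$ in $A_{\xi_0(f)}$ is torsion.}
\end{equation}
The function $z\mapsto f(T_m.Q_z)$ is again arithmetic, so \eqref{S} predicts the nature of each value on a Hecke orbit. For newforms, we prove this prediction for all $m$ when $\tau$ is a CM point, and for all but at most one $m$ when it is not.

\begin{thm}\label{main1}
Let $N\geq 1$, and let $f$ be an arithmetic form such that $\xi_0(f)$ is a non-zero multiple of a newform $g$ of level $N$, with eigenvalues $\lambda_m$. Let $\tau\in\HH$ be algebraic.
\begin{enumerate}
\item Let $\tau$ be a CM point. For each $m$, the number $f(T_m.Q_\tau)$ is algebraic if and only if $\lambda_m=0$ or the image of $P_\tau$ in $A_g$ is torsion. In particular, $f$ takes a transcendental value at all but finitely many CM points of $X$.
\item If $\tau$ is not a CM point, then $f(T_m.Q_\tau)$ is algebraic for at most one $m$.
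\end{enumerate}
\end{thm}

The next theorem does not require $\xi_0(f)$ to be an eigenform.

\begin{thm}\label{main2}
Let $N\geq1$, and let $f$ be a non-constant arithmetic form. Write $\xi_0(f)=h_1+\dots+h_d$, where $d\ge0$ and the $h_i$ are non-zero eigenforms of all $T_m$ with distinct systems of eigenvalues. Let $\tau\in\HH$ be algebraic.
\begin{enumerate}
\item If $\tau$ is not a CM point, then the finitely supported sequences $(c_m)$ in $\Qb$ with $\sum c_mf(T_m.Q_\tau)\in\Qb$ form a space of dimension at most $d$. In particular, $f(T_m.Q_\tau)$ is algebraic for at most $d$ integers $m$.
\item Let $\tau$ be a CM point, and assume that each $h_i$ is a complex multiple of a form with real Fourier coefficients. If the image of $P_\tau$ in every $A_{h_i}$ is torsion, then all $f(T_m.Q_\tau)$ are algebraic. Otherwise, $f(T_p.Q_\tau)$ is transcendental for a set of primes $p$ of positive lower density.
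\end{enumerate}
\end{thm}

\begin{rmk}
The assumption in (2) is automatic if $\xi_0(f)$ lies in the new subspace, and hence for every $f$ if $N$ is prime. It also holds at any level if the only pole of $f$ is at $i\infty$ and the polar part there has real coefficients. If $N$ is prime and $\xi_0(f)$ is orthogonal to no newform, the $h_i$ span $S_2(\Gamma_0(N))$, and we recover the theorem of Choi and Lim. Since distinct newforms are orthogonal, their two hypotheses on $\xi_0(f)$, as stated, hold together only in genus one. Theorem \ref{main2} needs neither of them.
\end{rmk}

The only transcendence results used for Theorems \ref{main1} and \ref{main2} are Theorem A and W\"ustholz's analytic subgroup theorem. For single values of an arbitrary arithmetic form, we use a stronger input. Let $k\subset\CC$ be algebraically closed, and let $M=[\ZZ\to A]$ be the $1$-motive given by an abelian variety $A$ over $k$ and a point of $A(k)$. Let $\Omega_k(M)$ be the field generated over $k$ by the periods of $M$, and let $\MT(M)$ be its Mumford-Tate group (see Section \ref{groups}). The inequality
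\begin{equation}\label{period}
\trdeg_\QQ\Omega_k(M)\geq\dim\MT(M)
\end{equation}
is a case of Grothendieck's period conjecture if $k=\Qb$, and of Andr\'e's generalization \cite[\S23.4]{An2} otherwise.

\begin{thmB}[OpenAI \cite{OAI}]
The inequality \eqref{period} holds for $k=\Qb$.
\end{thmB}

This belongs to work announced in December 2026. We quote it following the account in \cite[\S\S4.1--4.2]{X}, and have not checked its proof. It is used only for the next two theorems.

\begin{thm}\label{main3}
Let $N\geq1$. Let $f_1,\dots,f_s$ be arithmetic forms and $\tau_1,\dots,\tau_s$ be CM points, with repetitions allowed. Let $B\subset J^s$ be the smallest abelian subvariety containing a positive multiple of $(P_{\tau_1},\dots,P_{\tau_s})$. Let $\omega_i$ be the pull-back of $\xi_0(f_i)$ to $B$ by the $i$-th projection. Then
\[
\trdeg_\QQ\QQ\big(f_1(\tau_1),\dots,f_s(\tau_s)\big)=\dim_\CC(\CC\omega_1+\dots+\CC\omega_s).
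\]
For $a_i\in\Qb$, the number $\sum a_if_i(\tau_i)$ is algebraic if and only if $\sum\overline{a_i}\,\omega_i=0$, and these linear relations generate all algebraic relations over $\Qb$.

In particular, \eqref{S} holds for every arithmetic form at every CM point, and an arithmetic form which is algebraic at infinitely many CM points of $X$ is weakly holomorphic.
\end{thm}

For prime level, Baker \cite{Bak} and Tamagawa \cite{Tam} determined the points $\tau$ for which $P_\tau$ is torsion. Combining their result with Theorem \ref{main3} gives a version of \cite[Theorem 1.5]{CL} for a single CM value, which includes the seven levels omitted there.

\begin{thm}\label{main4}
Let $N\geq23$ be prime, let $f$ be an arithmetic form such that $\xi_0(f)$ is orthogonal to no newform, and let $\tau$ be a CM point. Then $f(\tau)$ is algebraic if and only if $N\in\{23,29,31,41,47,59,71\}$ and $Q_\tau$ is fixed by the Atkin-Lehner involution $w_N$.
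\end{thm}

At non-CM points we fall short of \eqref{S}: we cannot exclude unconditionally the finitely many exceptions allowed by Theorems \ref{main1} (2) and \ref{main2} (1). We show that they would contradict Andr\'e's conjecture.

\begin{thm}\label{main5}
Assume that \eqref{period} holds for all $k$ of transcendence degree at most $2$. If $f$ is arithmetic, $\xi_0(f)\neq0$, and $\tau$ is algebraic but not a CM point, then $f(\tau)$ and $j(\tau)$ are algebraically independent. Consequently, \eqref{S} holds in all cases under this assumption.
\end{thm}

Our proofs build on several earlier ideas. Choi and Lim use a theorem of Scholl \cite{Sch}, based on work of Waldschmidt: if the canonical differential of the third kind of a divisor is algebraic, then the divisor class is torsion. This gives a transcendental Fourier coefficient without locating it. We extend Scholl's theorem to divisors with real algebraic coefficients (Proposition \ref{real}), so that it can be applied to a single Hecke component. The closest results known to us are those of Bertrand \cite{Ber}, who applied W\"ustholz's theorem to real points of vector extensions of abelian varieties with real multiplication, and of Bost and K\"unnemann \cite{BK} on unitary connections. From \cite{BK} we take the device of pairing a group with its complex conjugate. Bruinier and Ono \cite{BO} proved transcendence criteria for twisted Heegner divisors; see also \cite{AGOR}, where forms of weight $0$ are built from the Weierstrass zeta function. The link between such forms and generalized Jacobians appears in \cite{BL}.

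The paper is organized as follows. Section \ref{Preliminaries} collects facts on harmonic weak Maass forms, differentials of the third kind, and commutative algebraic groups. In Section \ref{Pairing}, we express values of arithmetic forms through a pairing on abelian varieties and prove two transcendence results for this pairing. Section \ref{Proofs} contains the proofs of the theorems above.

\section{Preliminaries}\label{Preliminaries}
We regard $X$ and $J$ as varieties over $\Qb$. Since $j$ is a finite map from $X$ to $\mathbb P^1$, Theorem A shows that an algebraic $\tau\in\HH$ is a CM point if and only if $Q_\tau\in X(\Qb)$. Recall that complex abelian subvarieties and homomorphisms of abelian varieties over $\Qb$ are defined over $\Qb$. We put $R:=\Qb\cap\RR$.

\subsection{Harmonic weak Maass forms}
A general reference is \cite{BF}. For a cusp $t$ of width $\alpha_t$, choose $\sigma_t\in\SL_2(\ZZ)$ with $\sigma_t(i\infty)=t$, and put $q_t=e^{2\pi iz/\alpha_t}$. The completed local ring of $X$ at $Q_t$ is $\Qb[[q_t]]$. The elements of $H_0^*(\Gamma_0(N))$ are the harmonic functions on $Y_0(N)=\Gamma_0(N)\backslash\HH$ with expansions
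\[
f(\sigma_tz)=\sum_{n\gg-\infty}a_f^t(n)q_t^n+\sum_{n>0}b_f^t(n)\overline{q_t}^{\,n}.
\]
We call $p_t(f):=\sum_{n<0}a^t_f(n)q_t^n$ the \emph{polar part} of $f$ at $t$, and we set $f(Q_t):=a_f^t(0)$. We have
\[
\bar\partial f=\overline{\omega_f},\qquad \omega_f:=\frac1{2i}\,\xi_0(f)(z)\,dz.
\]
Let $[f]\in H^1(X_\CC,\OO)$ be the Dolbeault class of $\bar\partial f$. It vanishes if and only if $\xi_0(f)=0$. We identify the $\Qb$-spaces $H^1(X,\OO)$ and $H^1(J,\OO)$. Then $[f]$ is represented by the conjugate of the invariant differential $\omega_f$. Hence, for an abelian subvariety $B\subset J$,
\begin{equation}\label{restriction}
[f]|_B=0\iff\xi_0(f)\text{ vanishes on }B.
\end{equation}

\begin{lem}\label{basic}
Any collection of algebraic polar parts belongs to some arithmetic form. If $f$ is arithmetic, then $[f]$ lies in the $\Qb$-space $H^1(X,\OO)$. If moreover $[f]=0$, then $f$ is a rational function on $X$ defined over $\Qb$.
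\end{lem}

\begin{proof}
Take a smooth function $\varphi$ on $Y_0(N)$ which equals the given polar part near each cusp. By Hodge theory, $\bar\partial\varphi=\overline\omega+\bar\partial\psi$ with $\omega$ holomorphic and $\psi$ smooth on $X$. After adding a constant, $\varphi-\psi$ is the required form.

Let $S$ be the divisor of cusps, and let $n$ be large. Up to sign, $[f]$ is the image of $(p_t(f))_t$ under the connecting map of $0\to\OO\to\OO(nS)\to\OO(nS)/\OO\to0$. This map is defined over $\Qb$. Finally, if $[f]=0$, then $f$ is meromorphic. It is determined by its polar parts and $a_f^{i\infty}(0)$, so it is fixed by $\mathrm{Aut}(\CC/\Qb)$.
\end{proof}

Let $\mathcal M_m$ be the set of integral matrices $\sm a&b\\0&d\esm$ with $ad=m$ and $0\le b<d$. In weight $0$, we normalize the Hecke operator by
\[
(f|T_m)(z):=f(T_m.Q_z)=\sum_{\beta\in\mathcal M_m}f(\beta z).
\]
With the usual operator in weight $2$, we have $\xi_0(f|T_m)=\xi_0(f)|T_m$. Equivalently, $[f|T_m]=T_m^*[f]$, where $T_m$ is viewed as an endomorphism of $J$. On $S_2(\Gamma_0(N))$, the $T_m$ are simultaneously diagonalizable with eigenvalues in $R$.

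\begin{lem}\label{hecke}
Let $f$ be a non-constant arithmetic form. Then the forms $f|T_m$ are arithmetic, and they are linearly independent modulo constants.
\end{lem}

\begin{proof}
The set $\mathcal M_m$ represents the integral matrices of determinant $m$ modulo left multiplication by $\SL_2(\ZZ)$. Right multiplication by $\sigma\in\SL_2(\ZZ)$ permutes these classes, so
\begin{equation}\label{cuspsum}
(f|T_m)(\sigma z)=\sum_{\beta\in\mathcal M_m}f(\rho_\beta\beta z)
\end{equation}
for some $\rho_\beta\in\SL_2(\ZZ)$. Hence the polar parts of $f|T_m$ are algebraic. Its constant term at $i\infty$ is $|\mathcal M_m|\,a_f^{i\infty}(0)$. Thus $f|T_m$ is arithmetic.

Let $\nu(f)$ be the largest $n/\alpha_t$ with $a_f^t(-n)\neq0$, as $t$ runs over all cusps. By the maximum principle, $\nu(f)>0$. It suffices to prove that $\nu(f|T_m)=m\nu(f)$. As $y=\mathrm{Im}(z)\to\infty$, the term of \eqref{cuspsum} indexed by $\sm a&b\\0&d\esm$ is $O(e^{2\pi\nu(f)ay/d})$. Here $a/d<m$, except for $\beta_m=\sm m&0\\0&1\esm$. In particular, $\nu(f|T_m)\le m\nu(f)$.

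Let $t$ be a cusp at which $\nu(f)$ is attained. By column reduction, $\sigma_t\beta_m=\sm1&n\\0&1\esm\beta'\sigma$ for some $n\in\ZZ$, $\beta'\in\mathcal M_m$ and $\sigma\in\SL_2(\ZZ)$. For this $\sigma$, the term of \eqref{cuspsum} indexed by $\beta_m$ is $f(\sigma_t(mz))$. It has exact order $e^{2\pi m\nu(f)y}$, and the other terms are smaller.
\end{proof}

\subsection{Differentials of the third kind}
Let $D=\sum n_QQ$ be a divisor of degree $0$ on $X(\CC)$ with real coefficients. There is a real harmonic function $G_D$ outside the support of $D$ such that $G_D-n_Q\log|w|^2$ is harmonic near $Q$, where $w$ is a local parameter at $Q$. The \emph{canonical differential} of $D$ is $\Phi_D:=\partial G_D$. It has simple poles with residues $n_Q$. Since $\Phi_D+\overline{\Phi_D}=dG_D$, its periods are purely imaginary. For a non-zero rational function $\varphi$, we have $\Phi_{\mathrm{div}(\varphi)}=d\varphi/\varphi$. The following formula is a variant of the results of \cite[Section 3]{CL}.

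\begin{lem}\label{residue}
For $f\in H_0^*(\Gamma_0(N))$, we have $f(D)=-\sum_t\Res_{Q_t}\big(p_t(f)\Phi_D\big)$, where $t$ runs over the cusps of $X$.
\end{lem}

\begin{proof}
Outside the cusps and the support of $D$, we have $d(f\Phi_D)=\overline{\omega_f}\wedge dG_D$. Thus $f\Phi_D+G_D\overline{\omega_f}$ is closed, and its integrals over circles of radius $\varepsilon$ around these points add up to zero. The term $G_D\overline{\omega_f}$ contributes $O(\varepsilon|\log\varepsilon|)$. At a point $Q$, write $f=p+(f-p)$, where $p$ is the polar part if $Q$ is a cusp and $p=0$ otherwise. As $\varepsilon\to0$, the integral of $f\Phi_D$ tends to $2\pi i\big(\Res_Q(p\Phi_D)+n_Qf(Q)\big)$.
\end{proof}

\subsection{Commutative algebraic groups}\label{groups}
We write $\Lie G$ for the complex Lie algebra of an algebraic group $G$. Coordinates on it are taken in a basis defined over the field of definition of $G$.

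\begin{thm}[W\"ustholz \cite{Wu}; see {\cite[Theorem 6.2]{HW}}]\label{AST}
Let $G$ be a connected commutative algebraic group over $\Qb$, and let $u\in\Lie G$ satisfy $\exp(u)\in G(\Qb)$; the case $\exp(u)=0$ is allowed. If a linear form $\Psi$ on $\Lie G$ is defined over $\Qb$ and $\Psi(u)=0$, then there is a connected algebraic subgroup $H$ over $\Qb$ with $u\in\Lie H\subset\ker\Psi$.
\end{thm}

For an effective divisor $\mathfrak m$ on $X$ with support $Z$, let $J_{\mathfrak m}$ be the generalized Jacobian \cite[Chapter V]{Se}. It is an extension of $J$ by the product of a torus and a vector group, and the vector group is trivial if $\mathfrak m$ is reduced. The Abel-Jacobi map $X\setminus Z\to J_{\mathfrak m}$, with an algebraic base point, is defined over $\Qb$. It identifies the invariant differentials with $H^0(X,\Omega^1(\mathfrak m))$, and the period lattice with $H_1(X\setminus Z,\ZZ)$.

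Let $A$ be an abelian variety over an algebraically closed field $k\subset\CC$, and let
\[
0\to V_A\to A^\natural\to A\to0
\]
be its universal vector extension \cite[\S10.1]{De1}. It is functorial in $A$, and $V_A$ is dual to $H^1(A,\OO)$. We have $\Lie A^\natural=H_1(A,\CC)$, with period lattice $H_1(A,\ZZ)$. The subspace $V_A(\CC)$ is the annihilator of the holomorphic differentials, and its duality $\langle\ ,\ \rangle$ with $H^1(A_\CC,\OO)$ is given by integration. As real vector spaces,
\begin{equation}\label{split}
H_1(A,\CC)=H_1(A,\RR)\oplus V_A(\CC).
\end{equation}

By an \emph{extended logarithm} of $P\in A(k)$, we mean a vector $u\in\Lie A^\natural$ such that $\exp(u)$ is a point of $A^\natural(k)$ above $P$. Let $\Omega_k(A)$ be the field generated over $k$ by the coordinates of the vectors in $H_1(A,\ZZ)\subset\Lie A^\natural$. If $A\ne0$, it contains $2\pi i$ by the Riemann relations. The period field $\Omega_k(M)$ of $M=[\ZZ\to A]$, $1\mapsto P$, is generated over $\Omega_k(A)$ by the coordinates of an extended logarithm of $P$.

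The rational homology of $M$ is a mixed Hodge structure, an extension of $\QQ(0)$ by $H_1(A,\QQ)$, and $\MT(M)$ is its Tannaka group. We use the following known facts.
\begin{enumerate}
\item[(M1)] If $C$ is the identity component of the Zariski closure of $\ZZ P$, then $\dim\MT(M)=\dim\MT(A)+2\dim C$ \cite[Proposition 1]{An1}.
\item[(M2)] If $A$ is defined over $\Qb$, then $\trdeg_\QQ\Omega_\Qb(A)\le\dim\MT(A)$ \cite[1.6 and 2.11]{De2}.
\item[(M3)] If $A\neq0$ and $E$ is an elliptic curve without complex multiplication such that $\Hom(E,A)=0$, then $\dim\MT(A\times E)=\dim\MT(A)+3$ \cite[Proposition 3.8]{MZ}.
\end{enumerate}

Finally, for a group $G$ over $\Qb$, let $\overline G$ be its complex conjugate. Conjugation gives a group isomorphism $G(\CC)\to\overline G(\CC)$ and an anti-linear bijection $\Lie G\to\Lie\overline G$. Both are written $x\mapsto\bar x$, and they commute with the exponential maps.

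\section{A pairing on abelian varieties}\label{Pairing}
Let $A$ be an abelian variety over $\Qb$, and let $k\subset\CC$ be algebraically closed. For $P\in A(k)$, take an extended logarithm $u$, and let $u_\RR$ be its first component in \eqref{split}. For $v\in H^1(A,\OO)$, we define
\[
\zeta_A(P,v):=\langle u_\RR-u,v\rangle\in\CC/k.
\]
This is well defined, since $u$ is unique modulo $H_1(A,\ZZ)+V_A(k)$. For an elliptic curve, it is essentially the non-holomorphic completion of the Weierstrass zeta function. The pairing is additive in $P$ and $\Qb$-linear in $v$. For a homomorphism $\phi:A'\to A$ and $P'\in A'(k)$, it satisfies
\begin{equation}\label{functorial}
\zeta_A(\phi(P'),v)=\zeta_{A'}(P',\phi^*v).
\end{equation}

\begin{lem}\label{value}
Let $f$ be arithmetic, and let $D$ be an integral divisor of degree $0$ supported on $X(k)$. Then $f(D)=\zeta_J([D],[f])$ in $\CC/k$. In particular, if $Q_\tau\in X(k)$, then
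\begin{equation}\label{orbit}
f(T_m.Q_\tau)=\zeta_J(P_\tau,T_m^*[f])\quad\text{in }\CC/k.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{residue}, $f(\mathrm{div}(\varphi))\in k$ for every non-zero rational function $\varphi$ over $k$. So we may assume that the support of $D$ contains no cusp.

The meromorphic differential $\partial f$ has no residues, and its polar parts $dp_t(f)$ are algebraic. Hence some differential $\eta$ over $\Qb$ has the same polar parts, and
\begin{equation}\label{df}
df=\eta+\omega+\overline{\omega_f}
\end{equation}
with $\omega$ holomorphic. Let $c$ be an integral $1$-chain in $Y_0(N)$ with boundary $D$. Integration over $c$ defines a logarithm of $[D]$ in $\Lie J$, which we lift to an extended logarithm $u$. Represent $u_\RR$ by a real cycle in $Y_0(N)$. The real chain $c-u_\RR$ annihilates the holomorphic differentials, and hence also their conjugates. Therefore
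\[
f(D)=\int_{c-u_\RR}df=\int_c\eta-\langle u_\RR,\eta\rangle.
\]

Let $\mathfrak m$ be the polar divisor of $\eta$, and let $J'$ be the quotient of $J_{\mathfrak m}$ by its maximal torus. Then $J'$ is an extension of $J$ by a vector group $U$, so there is a homomorphism $\rho:J^\natural\to J'$ over $J$, defined over $\Qb$. As $\eta$ has no residues, it defines an invariant differential on $J'$. Comparing periods, we see that $\rho^*\eta$ is the cohomology class of $\eta$. The vectors $\int_c$ and $\rho(u)$ of $\Lie J'$ have the same image in $\Lie J$, and both exponentiate to points of $J'(k)$. Their difference thus lies in $U(k)$, which gives $\int_c\eta\equiv\langle u,\eta\rangle\pmod k$.

We obtain $f(D)\equiv\langle u-u_\RR,\eta\rangle \pmod k$. By \eqref{df}, the image of the class of $\eta$ in $H^1(X,\OO)$ is $-[f]$. This proves the first assertion. For the second, apply the first to $f|T_m$, whose constant term at $i\infty$ is algebraic.
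\end{proof}

For $k=\Qb$, we extend $\zeta_A$ to $A(\Qb)\otimes_\ZZ R$ by $R$-linearity. Then \eqref{functorial} holds for all $\phi\in\Hom(A',A)\otimes R$. The next proposition is our extension of Scholl's theorem.

\begin{prop}\label{real}
Let $P\in J(\Qb)\otimes R$. If $\zeta_J(P,v)=0$ in $\CC/\Qb$ for all $v\in H^1(J,\OO)$, then $P=0$.
\end{prop}

\begin{proof}
Represent $P$ by a divisor $D$ of degree $0$ with coefficients in $R$ and support $Z\subset X(\Qb)$. By Lemma \ref{value}, $f(D)$ is algebraic for every arithmetic $f$. Put $q=q_{i\infty}$. For each $n\ge1$, apply Lemma \ref{residue} to a form whose only polar part is $q^{-n}$ at $i\infty$. It shows that the coefficient of $q^{n-1}dq$ in $\Phi_D$ is algebraic. The coefficient of $dq/q$ lies in $R$. Hence $\Phi:=\Phi_D$ is fixed by $\mathrm{Aut}(\CC/\Qb)$, so it is defined over $\Qb$.

Let $G$ be the generalized Jacobian with reduced modulus $Z$. It is an extension of $J$ by a torus $T$. Let $\Lambda\subset\Lie G$ be its period lattice, and regard $\Phi$ as a linear form on $\Lie G$. Then
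\[
\Psi(x,\bar y):=\Phi(x)+\overline{\Phi(y)}
\]
is a complex linear form on $\Lie(G\times\overline G)$, defined over $\Qb$. Since the periods of $\Phi$ are purely imaginary, $\Psi$ vanishes at the period $(\gamma,\bar\gamma)$ for every $\gamma\in\Lambda$. We apply Theorem \ref{AST} for each $\gamma$ in a basis of $\Lambda$, and take the sum of the resulting subgroups. This gives a connected algebraic subgroup $H\subset G\times\overline G$ over $\Qb$ with
\[
\{(x,\bar x):x\in\RR\Lambda\}\subset\Lie H\subset\ker\Psi.
\]

Put $n=\dim J$ and $r=\dim T$. The real space $\RR\Lambda$ has dimension $2n+r$. It maps onto $\Lie J$ and meets $\Lie T=\CC^r$ in $(i\RR)^r$. Hence $\RR\Lambda+i\RR\Lambda=\Lie G$. The complex subspace $W:=\RR\Lambda\cap i\RR\Lambda$ therefore has complex dimension $n$, and it meets $\Lie T$ trivially. Thus
\[
\Lie G=W\oplus\Lie T.
\]
For $x\in W$, we have
\[
(2x,0)=(x,\bar x)-i\,(ix,\overline{ix})\in\Lie H.
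\]
So the identity component $H_0$ of $H\cap(G\times0)$, viewed as a subgroup of $G$, satisfies $W\subset\Lie H_0\subset\ker\Phi$.

It follows that $T$ maps onto $G/H_0$. Hence $G/H_0$ is a torus, and $\Phi$ is the pull-back of an invariant differential on it. Pulling back the characters of this torus to $X\setminus Z$, we get $\Phi=\sum a_l\,d\varphi_l/\varphi_l$, where $a_l\in\Qb$ and the $\varphi_l$ are rational functions over $\Qb$. Taking residues gives $D=\sum a_l\,\mathrm{div}(\varphi_l)$. Thus $P$ vanishes in $J(\Qb)\otimes\Qb$, and hence in $J(\Qb)\otimes R$.
\end{proof}

The following proposition is needed only for Theorems \ref{main3}--\ref{main5}.

\begin{prop}\label{independent}
Let $k\subset\CC$ be algebraically closed, of finite transcendence degree, and stable under complex conjugation. Assume that \eqref{period} holds over $k$, and that there is an abelian variety $E$ over $k$ such that
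\begin{equation}\label{upper}
\trdeg_\QQ\Omega_k(C\times E)\le\dim\MT(C\times E)
\end{equation}
for all abelian varieties $C\ne0$ over $\Qb$.

Let $B$ be an abelian variety over $\Qb$, and let $P\in B(k)$ generate a Zariski dense subgroup. If $v_1,\dots,v_r\in H^1(B,\OO)$ are linearly independent, then any complex numbers representing $\zeta_B(P,v_1),\dots,\zeta_B(P,v_r)$ are algebraically independent over $k$.
\end{prop}

\begin{proof}
We may assume that $B\neq0$. After replacing $P$ by a multiple, we may also assume that the Zariski closure $C$ of $\ZZ(P,\bar P)$ in $B\times\overline B$ is connected. Both projections $\pi:C\to B$ and $C\to\overline B$ are surjective.

Let $u\in\Lie C^\natural$ be an extended logarithm of $(P,\bar P)$, and let $M=[\ZZ\to C\times E]$ be given by the point $((P,\bar P),0)$. By \eqref{period}, (M1) and \eqref{upper}, the transcendence degree of $\Omega_k(M)$ over $\Omega_k(C\times E)$ is at least $2\dim C$. Hence the $2\dim C$ coordinates of $u$ are algebraically independent over $\Omega_k(C)$.

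Fix a complement of $V_C(\CC)$ in $\Lie C^\natural$ which is defined over $\Qb$. Write $u=w+u'$, with $w\in V_C(\CC)$ and $u'$ in this complement. Let $L$ be the field generated over $\Omega_k(C)$ by the coordinates of $u'$. Then the coordinates of $w$ are algebraically independent over $L$. Since $B$ and $\overline B$ are quotients of $C$, the field $L$ contains $\Omega_k(B)$ and $\Omega_k(\overline B)$.

We claim that $\pi(u)_\RR$ has coordinates in $L$. The images $x\in\Lie B$ and $x'\in\Lie\overline B$ of $u$ depend only on $u'$, so they have coordinates in $L$. Both $x'$ and $\bar x$ are logarithms of $\bar P$. They differ by a period, so $\bar x$ also has coordinates in $L$. Let $(\gamma_l)$ be a basis of $H_1(B,\ZZ)$, with images $x_l\in\Lie B$, and write $\pi(u)_\RR=\sum b_l\gamma_l$ with $b_l\in\RR$. Then
\[
(x,\bar x)=\sum_l b_l\,(x_l,\bar x_l).
\]
As the $x_l$ form a real basis of $\Lie B$, the vectors $(x_l,\bar x_l)$ form a complex basis of $\Lie(B\times\overline B)$. They have coordinates in $L$. Hence $b_l\in L$, which proves the claim.

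Now $\zeta_B(P,v_i)$ is represented by
\[
\langle\pi(u)_\RR-\pi(u'),v_i\rangle-\langle w,\pi^*v_i\rangle.
\]
The first term lies in $L$. Since $\pi$ is surjective, the $\pi^*v_i$ are linearly independent forms on $V_C$, defined over $\Qb$. These $r$ numbers are therefore algebraically independent over $L\supset k$.
\end{proof}

\section{Proofs}\label{Proofs}
We take $k=\Qb$, except in the proof of Theorem \ref{main5}. For $P\in J(\CC)$, let $B_P$ be the smallest abelian subvariety containing a positive multiple of $P$. Any such multiple generates a Zariski dense subgroup of $B_P$. By the definition of $A_h$,
\begin{equation}\label{torsion}
\text{the image of $P$ in $A_h$ is torsion}\iff h\text{ vanishes on }B_P.
\end{equation}
We begin with two facts about $A_h$.

\begin{lem}\label{shimura}
Let $g$ be a newform of level $N$, and let $I_g$ be its annihilator in the ring generated by the $T_m$. Then $A_g=J/I_gJ$.
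\end{lem}

\begin{proof}
The kernel $J_g$ of $J\to A_g$ contains $I_gJ$, and it is stable under the $T_m$ because $g$ is an eigenform. Suppose that $C=J_g/I_gJ$ is non-zero. Then $H^1(C,\QQ)$ is a non-zero vector space over the Hecke field of $g$, so the eigenvalues of $g$ occur in $H^1(C,\CC)$. Being real, they occur among the holomorphic differentials on $C$, and hence on $J_g$. By semisimplicity, such a differential is the restriction of an eigenform with the eigenvalues of $g$. By multiplicity one, this eigenform is a multiple of $g$. But $g$ vanishes on $J_g$, a contradiction.
\end{proof}

For Heegner points on elliptic curves, the next lemma goes back to \cite{NS}.

\begin{lem}\label{finite}
If $h\neq0$, then the image of $P_\tau$ in $A_h$ is torsion for only finitely many CM points $Q_\tau$.
\end{lem}

\begin{proof}
The map $X\to A_h$ is non-constant, since its image generates $A_h\ne0$. So a symmetric ample line bundle on $A_h$ pulls back to an ample bundle on $X$. Torsion points have N\'eron-Tate height zero, and hence $j(\tau)$ has bounded Weil height for the points in question. On the other hand, a singular modulus of discriminant $\Delta$ has height at least $c_1\log|\Delta|-c_2$, with absolute constants $c_1,c_2>0$ \cite[Section 4]{BHK}. Thus only finitely many discriminants occur.
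\end{proof}

\begin{lem}\label{eigen}
Let $h\neq0$ be an eigenform of all $T_m$ which is a complex multiple of a form with real Fourier coefficients. Let $v\in H^1(J,\OO)$ be a non-zero complex multiple of the class of $\overline{h(z)dz}$, and let $P\in J(\Qb)$. Then $\zeta_J(P,v)=0$ if and only if the image of $P$ in $A_h$ is torsion.
\end{lem}

\begin{proof}
Since $\CC/\Qb$ is torsion free, we may assume that $P\in B:=B_P$. By \eqref{torsion}, we must show that $\zeta_J(P,v)=0$ is equivalent to $v|_B=0$. One implication follows from $\zeta_J(P,v)=\zeta_B(P,v|_B)$.

For the converse, let $g$ be the normalized newform of level $N'\mid N$ with the eigenvalues of $h$ \cite{AL}, and let $J'$ be the Jacobian of $X_0(N')$. By multiplicity one, the corresponding eigenspace in the $\Qb$-space $H^1(J',\OO)$ is a line $\Qb v_g$. Here $v_g$ is a complex multiple of the class of $\overline{g(z)dz}$. All Hecke eigenvalues lie in $R$, so there is a polynomial $e\in\mathrm{End}(J')\otimes R$ in the Hecke operators such that $e^*$ is a projector onto this line.

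For $n\mid N/N'$, let $\pi_n:J\to J'$ be the push-forward by $z\mapsto nz$. The forms $g(nz)$ are a basis of the eigenspace containing $h$. So the classes $\pi_n^*v_g$ are linearly independent, and $v=\sum c_n\pi_n^*v_g$. As all these classes are defined over $\Qb$, we have $c_n\in\Qb$. The forms $g(nz)$ have real coefficients, so the assumption on $h$ shows that $(c_n)$ is proportional to a real vector. After dividing $v$ by a non-zero $c_n$, we may assume that all $c_n$ lie in $R$. Put
\[
\phi:=e\circ\sum_nc_n\pi_n\in\Hom(J,J')\otimes R.
\]
Then $\phi^*v_g=v$ and $\phi^*H^1(J',\OO)=\Qb v$.

Suppose that $\zeta_J(P,v)=0$. By \eqref{functorial}, $\zeta_{J'}(\phi(P),v')=0$ for all $v'\in H^1(J',\OO)$. Proposition \ref{real}, at level $N'$, gives $\phi(P)=0$ in $J'(\Qb)\otimes R$. Evaluation at $P$ is an injective map $\Hom(B,J')\to J'(\Qb)$, because $\ZZ P$ is dense in $B$. It remains injective after tensoring with the flat $\ZZ$-module $R$. Hence $\phi|_B=0$, and $v|_B=(\phi|_B)^*v_g=0$.
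\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\lambda_{i,m}\in R$ be the eigenvalue of $h_i$ for $T_m$. The Hecke projectors are defined over $\Qb$, so $[f]=v_1+\dots+v_d$ with $v_i\in H^1(J,\OO)$. Here $v_i$ is a non-zero multiple of the class of $\overline{h_i(z)dz}$, and $T_m^*v_i=\lambda_{i,m}v_i$.

(1) It suffices to show that the map $(c_m)\mapsto(\sum_mc_m\lambda_{i,m})_{i}\in\Qb^d$ is injective on the space in question. Let $(c_m)$ be a non-zero element of its kernel, and put $F=\sum c_mf|T_m$. Then $[F]=0$. By Lemmas \ref{basic} and \ref{hecke}, $F$ is a non-constant rational function over $\Qb$. Since $F(Q_\tau)$ is algebraic, we get $Q_\tau\in X(\Qb)$. This contradicts Theorem A.

(2) Put $z_i=\zeta_J(P_\tau,v_i)\in\CC/\Qb$. By \eqref{orbit},
\begin{equation}\label{expansion}
f(T_m.Q_\tau)=\sum_{i=1}^d\lambda_{i,m}z_i\quad\text{in }\CC/\Qb.
\end{equation}
By Lemma \ref{eigen}, $z_i=0$ if and only if the image of $P_\tau$ in $A_{h_i}$ is torsion. This proves the first assertion.

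If some $z_i$ is non-zero, choose a $\Qb$-linear map $\CC/\Qb\to\Qb$ under which the images $b_i$ of the $z_i$ are not all zero. Then $f(T_p.Q_\tau)$ is transcendental whenever $\sum b_i\lambda_{i,p}\ne0$. Fix a prime $\ell$ and an embedding $\Qb\to\Qb_\ell$. Let $\rho_i$ be the $\ell$-adic representation of $\mathrm{Gal}(\Qb/\QQ)$ with $\mathrm{tr}\,\rho_i(\mathrm{Frob}_p)=\lambda_{i,p}$ for $p\nmid N\ell$. The $\rho_i$ are irreducible \cite[Theorem 2.3]{Ri2} and pairwise non-isomorphic, so their characters are linearly independent. Hence $\sum b_i\,\mathrm{tr}\,\rho_i$ is non-zero on a non-empty open set which is stable under conjugation. The Chebotarev density theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $d=1$, and $g$ has real coefficients. For a CM point, \eqref{expansion} reads $f(T_m.Q_\tau)=\lambda_mz_1$ in the $\Qb$-vector space $\CC/\Qb$. By Lemma \ref{eigen}, this vanishes exactly when $\lambda_m=0$ or the image of $P_\tau$ in $A_g$ is torsion. The finiteness statement follows from the case $m=1$ and Lemma \ref{finite}. Part (2) is a case of Theorem \ref{main2} (1).
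\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose $n\ge1$ such that $P=n(P_{\tau_1},\dots,P_{\tau_s})$ lies in $B$. Then $\ZZ P$ is Zariski dense in $B$. Let $v_i\in H^1(B,\OO)$ be the pull-back of $[f_i]$ by the $i$-th projection. By \eqref{orbit} and \eqref{functorial},
\[
nf_i(\tau_i)=\zeta_B(P,v_i)\quad\text{in }\CC/\Qb.
\]
Up to a common non-zero factor, $v_i$ is the class of $\overline{\omega_i}$. So $\sum a_iv_i=0$ if and only if $\sum\overline{a_i}\,\omega_i=0$. Since the $v_i$ are defined over $\Qb$, their rank $r$ over $\Qb$ equals their rank over $\CC$, which is that of the $\omega_i$.

Renumber so that $v_1,\dots,v_r$ are independent. By Theorem B and (M2), Proposition \ref{independent} applies with $k=\Qb$ and $E=0$. Hence $f_1(\tau_1),\dots,f_r(\tau_r)$ are algebraically independent. For $l>r$, write $v_l=\sum_{i\le r}a_{li}v_i$ with $a_{li}\in\Qb$. Then $f_l(\tau_l)-\sum_{i\le r}a_{li}f_i(\tau_i)$ is algebraic. This gives the transcendence degree and all the relations.

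The last assertions follow from the case $s=1$, together with \eqref{restriction}, \eqref{torsion} and Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
For prime $N$, the algebra $\mathrm{End}_\Qb(J)\otimes\QQ$ is generated by the Hecke operators \cite{Ri1}, and so it is commutative. Every abelian subvariety is the image of an endomorphism, and is therefore stable under the $T_m$. By assumption, the forms $\xi_0(f)|T_m$ span $S_2(\Gamma_0(N))$. Hence $\xi_0(f)$ vanishes on no non-zero abelian subvariety, that is, $A_{\xi_0(f)}=J$.

By Theorem \ref{main3}, $f(\tau)$ is algebraic if and only if $P_\tau$ is torsion. By \cite{Bak,Tam}, for prime $N\ge23$ and $\tau\in\HH$, this happens exactly when $X/w_N$ has genus zero and $Q_\tau$ is a hyperelliptic branch point. The first condition singles out the seven listed primes, and for them $w_N$ is the hyperelliptic involution.
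\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
By Theorem A, $j(\tau)$ and $j(-\bar\tau)=\overline{j(\tau)}$ are transcendental. Let $k\subset\CC$ be the algebraic closure of the field they generate. It is stable under complex conjugation, and $Q_\tau\in X(k)$. Let $E_1$ and $E_2$ be elliptic curves over $k$ with these two invariants. Put $E=E_1$ if they are isogenous, and $E=E_1\times E_2$ otherwise. In both cases, $\trdeg_\QQ k\le\dim E$.

We check \eqref{upper}. Let $C\neq0$ be an abelian variety over $\Qb$. The $E_i$ have transcendental invariants, so they have no complex multiplication and $\Hom(E_i,C)=0$. Applying (M3) once or twice gives
\[
\dim\MT(C\times E)=\dim\MT(C)+3\dim E.
\]
The period ratio of $E_i$ is algebraic. By Legendre's relation, $\Omega_k(E_i)$ is therefore generated over $k(2\pi i)$ by one period and one quasi-period. Since $2\pi i\in\Omega_\Qb(C)$, (M2) gives
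\[
\trdeg_\QQ\Omega_k(C\times E)\le\dim\MT(C)+\trdeg_\QQ k+2\dim E\le\dim\MT(C\times E).
\]

The Zariski closure of $\ZZ P_\tau$ is an algebraic subgroup of $J$, so it is defined over $\Qb$. As $Q_\tau\notin X(\Qb)$, it contains the whole image of $X$, and hence equals $J$. Since $[f]\ne0$, Proposition \ref{independent} and \eqref{orbit} show that $f(\tau)$ is transcendental over $k$. Thus $f(\tau)$ and $j(\tau)$ are algebraically independent.

This proves \eqref{S} at non-CM points when $\xi_0(f)\neq0$. When $\xi_0(f)=0$, it is the case $d=0$ of Theorem \ref{main2} (1). At CM points, it is contained in Theorem \ref{main3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGOR} C. Alfes, M. Griffin, K. Ono, and L. Rolen, \emph{Weierstrass mock modular forms and elliptic curves}, Res. Number Theory 1 (2015), Art. 24.

\bibitem{An1} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

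\bibitem{An2} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. 185 (1970), 134--160.

\bibitem{Bak} M. Baker, \emph{Torsion points on modular curves}, Invent. Math. 140 (2000), 487--509.

\bibitem{Ber} D. Bertrand, \emph{Relative splittings of one-motives}, Contemp. Math. 210 (1998), 3--17.

\bibitem{BHK} Yu. Bilu, P. Habegger, and L. K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. (2020), 10005--10041.

\bibitem{BK} J.-B. Bost and K. K\"unnemann, \emph{Hermitian vector bundles and extension groups on arithmetic schemes II. The arithmetic Atiyah extension}, Ast\'erisque 327 (2009), 361--424.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004), 45--90.

\bibitem{BL} J. H. Bruinier and Y. Li, \emph{Heegner divisors in generalized Jacobians and traces of singular moduli}, Algebra Number Theory 10 (2016), 1277--1300.

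\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010), 2135--2181.

\bibitem{CL} D. Choi and S. Lim, \emph{Schneider-Siegel theorem for a family of values of a harmonic weak Maass form at Hecke orbits}, arXiv:1812.01770.

\bibitem{De1} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{De2} P. Deligne, \emph{Hodge cycles on abelian varieties}, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{HW} A. Huber and G. W\"ustholz, \emph{Transcendence and linear relations of 1-periods}, Cambridge Tracts in Math. 227, 2022.

\bibitem{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999), 711--733.

\bibitem{NS} J. Nekov\'a\v r and N. Schappacher, \emph{On the asymptotic behaviour of Heegner points}, Turkish J. Math. 23 (1999), 549--556.

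\bibitem{OAI} OpenAI, \emph{Monodromy and algebraic relations among periods} and \emph{The Mumford-Tate conjecture for abelian varieties}, preprints with accompanying Lean library, December 2026.

\bibitem{Ri1} K. Ribet, \emph{Endomorphisms of semi-stable abelian varieties over number fields}, Ann. of Math. 101 (1975), 555--562.

\bibitem{Ri2} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Schn} Th. Schneider, \emph{Arithmetische Untersuchungen elliptischer Integrale}, Math. Ann. 113 (1937), 1--13.

\bibitem{Sch} A. J. Scholl, \emph{Fourier coefficients of Eisenstein series on non-congruence subgroups}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 11--17.

\bibitem{Se} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Math. 117, Springer, 1988.

\bibitem{Tam} A. Tamagawa, \emph{Ramification of torsion points on curves with ordinary semistable Jacobian varieties}, Duke Math. J. 106 (2001), 281--319.

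\bibitem{Wu} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. 129 (1989), 501--517.

\bibitem{X} L. Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\end{thebibliography}

\end{document}
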